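\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N_+}

\begin{document}
\title[The Dini criterion for fading absorption]{A short proof of the Dini criterion\\ for fading absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $-\Delta u+h(x)|u|^{q-1}u=0$, $q>1$, in a half space, where $h$ may vanish on a half-line normal to the boundary. Marcus and Shishkov showed that a Dini condition decides whether boundary singularities propagate along this half-line. We give an elementary proof of both directions, using the mean value inequality for one and a single explicit subsolution for the other. Two technical assumptions are removed. We also show that the global form of the non-propagation theorem requires a hypothesis at infinity.
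\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$ and $q>1$, and write the points of $\RN=\R^{N-1}\times(0,\infty)$ as $x=(x',x_N)$. This note concerns the equation
\begin{equation}\label{eq}
-\Delta u+h(x)|u|^{q-1}u=0\quad\text{in }\RN .
\end{equation}
The coefficient $h\in C(\overline{\RN})$ is assumed throughout to be positive in
$$\Omega=\RN\setminus F,\qquad F=\{(0,t):t>0\}.$$
A solution $U$ is called \emph{large} if, for each $M>0$, $U(x)\to\infty$ as $x_N\to0$, uniformly for $|x|\le M$.

The Keller--Osserman estimate \cite{Ke,Os} bounds all solutions locally in $\Omega$, but it gives no information on $F$. A sequence of solutions that is singular at the origin may converge in $\Omega$ and yet tend to infinity on $F$. The singularity is then said to \emph{propagate}. Marcus and Shishkov \cite{MS,MSe} determined how fast $h$ has to vanish for this to happen. Our purpose is to give a short proof of their criterion.

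The coefficient is compared with
\begin{equation}\label{hbar}
\bar h(s)=e^{-\mu(s)},\qquad \mu(s)=\omega(s)/s,
\end{equation}
where we always assume that \emph{$\mu$ is positive, continuous and nonincreasing on $(0,\infty)$}. The Dini condition reads
\begin{equation}\label{dini}
\int_0^1\frac{\omega(s)}{s}\,ds=\int_0^1\mu(s)\,ds<\infty .
\end{equation}
For a point $z\in F\cup\{0\}$ we consider the lower bound
\begin{equation}\label{low}
\liminf_{x\to z,\ x\in\Omega}\ h(x)/\bar h(|x'|)>0 .
\end{equation}
We write $B_T^+=\{x\in\RN:|x|<T\}$, so that $B_\infty^+=\RN$.

\begin{theorem}\label{T1}
Assume \eqref{dini}, and let \eqref{low} hold at $z=0$. Then there is $\delta>0$ such that the solutions of \eqref{eq} are locally uniformly bounded in $\Omega\cup\{0<x_N<\delta\}$.

Let $\{u_n\}$ be a sequence of solutions which converges pointwise in $\Omega$. Then it converges to a solution in $\Omega\cup\{0<x_N<\delta\}$. It converges to a solution in all of $\RN$ in each of the following cases:
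\begin{itemize}
\item[(a)] \eqref{low} also holds at an unbounded set of points $z\in F$;
\item[(b)] each $u_n$ tends to zero at infinity and on $\partial\RN\setminus\{0\}$.
\end{itemize}
In case {\rm(a)} the equation has a maximal solution in $\RN$, and this solution is large.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<T\le\infty$ and $c>0$. Assume that
\begin{equation}\label{up}
h(x)\le c\,\bar h(|x'|)\quad\text{in }B_T^+\setminus F
\end{equation}
and
\begin{equation}\label{log}
\lim_{s\to0}\mu(s)/|\ln s|=\infty .
\end{equation}
Then for every real $k$ there is a solution $u_{0,k}$ of \eqref{eq} with boundary data $k\delta_0$, and $u_{0,\infty}=\lim_{k\to\infty}u_{0,k}$ is a solution in $\Omega$. If \eqref{dini} fails, then
$$u_{0,\infty}=\infty\quad\text{on }F\cap B_T^+ .$$
\end{theorem}

\begin{corollary}\label{C}
Assume \eqref{log}, and let $c^{-1}\bar h(|x'|)\le h(x)\le c\,\bar h(|x'|)$ in $\Omega$. Then the following are equivalent: the Dini condition \eqref{dini} holds; \eqref{eq} has a large solution; $u_{0,\infty}$ is a solution in all of $\RN$.
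\end{corollary}

These statements correspond to Theorems 1.1 and 1.2 and Corollary 1.1 of \cite{MS}, whose second theorem is the case $T=\infty$. We do not need the monotonicity of $\omega$ or the condition $\limsup_j\mu(a^{-j+1})/\mu(a^{-j})<1$ assumed there.

One difference must be pointed out. In \cite{MS} (we refer to the arXiv version) the global conclusions of Theorem \ref{T1} are stated with \eqref{low} at $z=0$ only, without (a) or (b). In that form they are false: in \S\ref{ex} we give an example in which a singularity comes in along $F$ from infinity. Some hypothesis at infinity is therefore unavoidable. Hypothesis (a) is satisfied if the limit $x\to0$ in \cite{MS} is read as $x'\to0$, and it is satisfied in the setting of the corollary.

Absorption that fades at the boundary was studied earlier by Marcus and V\'eron \cite{MV}, who found propagation along the boundary, and by Shishkov and V\'eron \cite{SV}, who showed that a Dini condition prevents it. Shishkov \cite{Sh} later proved that the condition is necessary in that setting too. A parabolic counterpart of \cite{MS} is \cite{MSp}. In \cite{MS}, as in \cite{Sh}, non-propagation is obtained by iterating local energy estimates. Propagation is obtained in \cite{MS} by comparing solutions of nonlinear problems in cylinders of increasing width, with the help of Brada's asymptotic theory \cite{Br}. That argument was corrected in \cite{MSe}.

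Our proof of Theorem \ref{T1} rests on one observation: \eqref{dini} says exactly that the logarithm of the Keller--Osserman bound is integrable in $|x'|$. This is the hypothesis of Domar's theorem on subharmonic functions \cite[Theorem 3]{Do}, a form of Levinson's $\log\log$ theorem; see \cite{Lo,Ra} for recent accounts. The doubling argument in \S\ref{part2} is Domar's, and we give it in full. We are not aware of an earlier use of it in this problem.

For Theorem \ref{T2} we keep from \cite{MS} the idea of a chain of comparisons on increasing scales, whose total length is infinite when \eqref{dini} fails. Here each link is a barrier argument of the classical Hopf type, with a copy of the function $y_N|y|^{-N}(1-|y|)$. The same function also constructs $u_{0,k}$ and starts the chain.

\section{Proof of Theorem \ref{T1}}

Solutions, subsolutions and supersolutions are continuous and satisfy the corresponding relation in the sense of distributions. We use only the following standard facts.

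\begin{itemize}
\item[(S1)] If $v$ is a subsolution and $u$ a supersolution in a bounded open set, and $\limsup(v-u)\le0$ at every boundary point, then $v\le u$.
\item[(S2)] The maximum of two subsolutions is a subsolution. In particular $|u|$ is a subsolution if $u$ is a solution. A nonnegative subsolution is subharmonic, and it remains a subsolution when extended by zero across a part of the boundary where it tends to zero.
\item[(S3)] A locally bounded family of solutions is precompact for locally uniform convergence, and its limits are solutions. The Dirichlet problem with continuous data is solvable in balls and half-balls. Hence Perron's method applies: the supremum of all subsolutions, or of all those below a given nonnegative supersolution, is a solution if it is locally bounded.
\item[(S4)] (\cite{Ke,Os}) If $v\ge0$ and $\Delta v\ge av^q$ in the ball $B(x,r)$, where $a>0$, then $v(x)\le C(N,q)\,(ar^2)^{-1/(q-1)}$.
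\end{itemize}

The essential point is a local estimate.

\begin{theorem}\label{local}
Assume \eqref{dini}. Let $z\in F$, $B(z,2R)\subset\RN$, and suppose that $h(x)\ge c\,\bar h(|x'|)$ in $B(z,2R)\setminus F$ for some $c>0$. Then the nonnegative subsolutions in $B(z,2R)$ are uniformly bounded in $B(z,R/2)$.
\end{theorem}

We first deduce Theorem \ref{T1}. Call a point \emph{good} if the nonnegative subsolutions in $\RN$ are uniformly bounded in some neighborhood of it. By (S4), every point of $\Omega$ is good. By Theorem \ref{local}, so is every $z\in F$ at which \eqref{low} holds. Since \eqref{low} holds at the origin, $h\ge c\,\bar h(|x'|)$ in $B_\delta^+\setminus F$ for some $c,\delta>0$. Thus $(0,t)$ is good for $0<t<\delta$, which proves the first assertion.

In case (a), every point of $F$ lies in a cylinder $\{|x'|<1,\ t_1<x_N<t_2\}$ whose boundary consists of good points. By compactness of this boundary and the maximum principle, all points of $\RN$ are good.

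In case (b), extend $|u_n|$ by zero to $x_N<0$. Then (S4) gives a uniform bound near the set $\{|x|=\delta/2,\ x_N=0\}$. The other points of the hemisphere $|x|=\delta/2$ are good. So the $u_n$ are uniformly bounded on this hemisphere and, by the maximum principle, outside it. In both cases, then, $\{u_n\}$ is locally bounded in $\RN$.

On any open set where $\{u_n\}$ is locally bounded, it is precompact by (S3). All its subsequential limits agree on the dense set $\Omega$. This proves the assertions on convergence.

Finally, in case (a) the supremum $U$ of all subsolutions is a solution by (S3), and it is maximal. Given $k,M>0$, solve the Dirichlet problem in $B_{M+1}^+$ with nonnegative continuous data equal to $k$ on $\{x_N=0,\ |x|\le M\}$ and to $0$ on the hemisphere. Extended by zero, this solution is a subsolution, so it lies below $U$. Hence $U$ is large. \qed

\medskip
It remains to prove Theorem \ref{local}.

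\subsection{Part 1: the Dini condition as a series.}

\begin{lemma}\label{series}
Let $M$ be a continuous, strictly decreasing map of $(0,\infty)$ onto itself. Let $A>1$ and define $\rho_j$ by $M(\rho_j)=A^j$. Then $\sum_{j\ge1}\rho_j<\infty$ if and only if $\int_0^1\ln^+M(s)\,ds<\infty$.
\end{lemma}

\begin{proof}
We have
$$\sum_{j\ge1}\rho_j=\int_0^{\rho_1}\#\{j\ge1:A^j\le M(s)\}\,ds=\int_0^{\rho_1}\lfloor\log_AM(s)\rfloor\,ds.\qedhere$$
\end{proof}

Let $v$ be a nonnegative subsolution in $B(z,2R)$, and let $x\in B(z,R)\setminus F$. In the ball $B(x,|x'|/2)$ we have $h\ge c\,\bar h(|x'|/2)$. So (S4) gives
$$v(x)\le M(|x'|),\qquad M(s):=C\,s^{-\frac2{q-1}}\exp\frac{\mu(s/2)}{q-1},$$
where $C=C(N,q,c)$. Define $\rho_j$ by $M(\rho_j)=2^j$. By \eqref{dini} and Lemma \ref{series}, $\sum_{j\ge1}\rho_j<\infty$. Moreover
\begin{equation}\label{tube}
v(x)\le2^j\quad\text{if }x\in B(z,R)\text{ and }|x'|\ge\rho_j .
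\end{equation}

\subsection{Part 2: Domar's argument.}\label{part2}

Choose $L=L(N)$ so large that a tube $\{|x'|<\rho\}$ occupies at most a quarter of the volume of any ball of radius $L\rho$. Then choose $m$ with $L\sum_{j\ge m}\rho_j<R/2$. This $m$ does not depend on $v$. We claim that $v\le2^{m+1}$ in $B(z,R/2)$.

Suppose that $v(x_j)>2^{j+1}$ and $B(x_j,L\rho_j)\subset B(z,R)$. Then this ball contains a point $x_{j+1}$ with $v(x_{j+1})>2^{j+2}$. Indeed, otherwise \eqref{tube} and the mean value inequality would give
$$v(x_j)\le2^j+\tfrac14\,2^{j+2}=2^{j+1}.$$
If the claim is false, start from a point $x_m\in B(z,R/2)$ with $v(x_m)>2^{m+1}$. By the choice of $m$, the construction continues indefinitely inside $B(z,R)$, and $v(x_j)\to\infty$. This is impossible, since $v$ is continuous on $\overline{B(z,R)}$. \qed

\section{Proof of Theorem \ref{T2}}

Throughout \S\S3.1--3.3 we assume \eqref{up} and \eqref{log}. Put $D=B_1^+$ and
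$$W(y)=y_N|y|^{-N}(1-|y|),\qquad \Lambda(s)=s^{-4N}\exp\frac{\mu(s)}{2(q-1)} .$$
For $z=(0,\tau)$ with $\tau\in\R$, and for $r>0$, let
$$w_{z,r}(x)=\Lambda(r)\,W\Big(\frac{x-z}{r}\Big),\qquad x\in z+rD .$$
Define levels $\lambda_j$ and radii $r_j\downarrow0$ by
$$\Lambda(r_j)=\lambda_j=16^{Nj}.$$
The theorem will follow from the next statement.

\begin{proposition}\label{chain}
Suppose that \eqref{dini} fails. For all large $n$, let $u_n$ be a nonnegative solution in $B_T^+$ such that $u_n\ge w_{0,r_n}$ in $B_{r_n}^+$. Then $u_n(0,t)\to\infty$ for every $t\in(0,T)$.
\end{proposition}

\subsection{A family of subsolutions.}

By \eqref{log} there is $s_0\in(0,\min(1,T))$ such that
\begin{equation}\label{s0}
c\,\bar h(s)\Lambda(s)^{q-1}=c\,s^{-4N(q-1)}e^{-\mu(s)/2}\le1\quad\text{for }0<s\le s_0 .
\end{equation}

\begin{lemma}\label{sub}
If $r\le s_0$, then $w=w_{z,r}$ is a subsolution in $(z+rD)\cap B_T^+$.
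\end{lemma}

\begin{proof}
Since $\Delta(y_N|y|^a)=a(a+N)\,y_N|y|^{a-2}$, we have
$$\Delta W=(N-1)\,y_N|y|^{-N-1}\ge W\quad\text{in }D.$$
As $r\le1$, this gives $\Delta w\ge w$. Next, $W(y)\le|y|^{1-N}$ and $s^{N-1}\Lambda(s)$ is decreasing. Therefore, for $x'\neq0$,
$$w(x)\le\Lambda(r)\,(r/|x'|)^{N-1}\le\Lambda(|x'|).$$
By \eqref{up} and \eqref{s0}, $hw^{q-1}\le1$ off $F$, and by continuity also on $F$. Hence $\Delta w\ge hw^q$.
\end{proof}

\subsection{Proof of Proposition \ref{chain}.}

Since $\Lambda(s/2)\ge16^N\Lambda(s)$, and by Lemma \ref{series},
\begin{equation}\label{radii}
r_{j-1}\le2r_j,\qquad\sum_{j\ge1}r_j=\infty .
\end{equation}
Fix $t\in(0,T)$, and let $m$ be so large that $r_m<\min(s_0,T-t)$. Take any large $n$ with $\sum_{j=m}^nr_j\ge2t$. It suffices to show that $u_n(0,t)\ge\lambda_m$.

Define $t_n=0$ and $t_{j-1}=t_j+r_j/2$. Since $t_{m-1}\ge t$, there is $i\in[m,n]$ with $t_i<t\le t_{i-1}$. For $i\le j\le n$ put
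$$z_j=(0,t_j),\qquad D_j=z_j+r_jD\subset B_T^+,\qquad W_j(x)=W\Big(\frac{x-z_j}{r_j}\Big).$$
We show by downward induction on $j$ that
\begin{equation}\label{ind}
u_n\ge\lambda_j\min(W_j,\,8^{N-1})\quad\text{in }D_j .
\end{equation}

For $j=n$ this follows from the hypothesis. Assume \eqref{ind} for some $j>i$. Let $K$ be the closed ball with center $z_{j-1}$ and radius $r_{j-1}/8$. By \eqref{radii} this radius is at most $r_j/4$. So for $x\in K$ the point $y=(x-z_j)/r_j$ satisfies $y_N\ge\frac14$ and $|y|\le\frac34$, whence $W(y)\ge\frac1{16}$. Thus
$$u_n\ge\lambda_j/16\ge8^{N-1}\lambda_{j-1}\quad\text{in }K .$$
Now $W_{j-1}\le8^{N-1}$ on $\partial K\cap\overline{D_{j-1}}$, and $W_{j-1}=0$ on the rest of the boundary of $D_{j-1}\setminus K$. By Lemma \ref{sub} and (S1), $u_n\ge\lambda_{j-1}W_{j-1}$ in $D_{j-1}\setminus K$. Together with the bound in $K$, this proves \eqref{ind} for $j-1$.

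Finally, $t=t_i+\sigma r_i$ with $0<\sigma\le\frac12$, so $W_i(0,t)=\sigma^{1-N}(1-\sigma)\ge1$. By \eqref{ind}, $u_n(0,t)\ge\lambda_i\ge\lambda_m$. \qed

\subsection{Proof of Theorem \ref{T2}.}

Let $P(x)=c_Nx_N|x|^{-N}$ be the Poisson kernel with pole at the origin. For $k>0$, let $u_{0,k}$ be the supremum of all subsolutions lying below $kP$. By (S3) it is a solution, and it increases with $k$. Put $u_{0,-k}=-u_{0,k}$ and $u_{0,0}=0$.

Observe that
$$w_{0,r_n}=k_nP(x)\,(1-|x|/r_n),\qquad k_n:=\lambda_nr_n^{N-1}/c_N\to\infty .$$
If $r_n\le s_0$ and $0<k\le k_n$, then $(k/k_n)\,w_{0,r_n}$, extended by zero, is a subsolution by Lemma \ref{sub} and (S2). Hence
\begin{equation}\label{sandwich}
kP(x)\,(1-|x|/r_n)^+\le u_{0,k}(x)\le kP(x).
\end{equation}
In particular $u_{0,k}(\cdot,x_N)\to k\delta_0$ weakly as $x_N\to0$, so $u_{0,k}$ has the required boundary data.

By (S4) and (S3), $u_{0,\infty}$ is a solution in $\Omega$. By \eqref{sandwich}, $u_{0,k_n}\ge w_{0,r_n}$. If \eqref{dini} fails, Proposition \ref{chain} therefore gives $u_{0,\infty}(0,t)=\infty$ for $0<t<T$. \qed

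\medskip
\noindent\emph{Remark.} Our $u_{0,k}$ is the usual one, namely the only solution $v$ with data $k\delta_0$ and $0\le v\le kP$. Indeed, for such a $v$ the function $u_{0,k}-v\ge0$ is a subharmonic minorant of the superharmonic function $kP-v$. The greatest harmonic minorant of $kP-v$ lies between $0$ and $kP$ and has zero boundary data, so it vanishes. Thus $v=u_{0,k}$.

\subsection{Proof of Corollary \ref{C}.}

If \eqref{dini} holds, Theorem \ref{T1}(a) gives a maximal solution $U$, which is large. Since $u_{0,k}\le U$, the limit $u_{0,\infty}$ is a solution in $\RN$.

If \eqref{dini} fails, then $u_{0,\infty}=\infty$ on $F$ by Theorem \ref{T2}. Suppose that a large solution $U$ exists, and choose $T$ so small that $U>0$ in $B_T^+$. Let $r_n\le s_0$ and $z=(0,-\varepsilon)$ with $0<\varepsilon<r_n$. Then $w_{z,r_n}$ is a bounded subsolution in $(z+r_nD)\cap\RN$ and vanishes on the spherical part of the boundary. By (S1) it lies below $U$. Letting $\varepsilon\to0$ we get $U\ge w_{0,r_n}$. Proposition \ref{chain} with $u_n=U$ now gives $U(0,t)=\infty$ for $0<t<T$, a contradiction. \qed

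\subsection{A singularity coming from infinity.}\label{ex}

We show that (a) and (b) cannot simply be dropped from Theorem \ref{T1}. Let $\gamma=(N-2)q-N-2$. Choose $h\in C(\overline{\RN})$, positive in $\Omega$, such that
$$h(x)=|x'|\ \text{ for }|x|\le\tfrac12,\qquad h(x)=|x|^\gamma e^{-|x|^2/|x'|}\ \text{ for }|x|\ge1 .$$
Then \eqref{low} holds at $z=0$ with $\omega(s)=\sqrt s$. This $\omega$ is increasing and satisfies \eqref{dini}.

The coefficient $\tilde h(y)=|y|^\gamma h(y/|y|^2)$ equals $e^{-1/|y'|}$ for $|y|\le1$. So Theorem \ref{T2} applies to $\tilde h$ with $T=1$ and $\mu(s)=1/s$, for which \eqref{dini} fails. Let $\tilde u_{0,k}$ be the corresponding solutions. Their Kelvin transforms
$$u_k(x)=|x|^{2-N}\,\tilde u_{0,k}(x/|x|^2)$$
are positive solutions of \eqref{eq} with coefficient $h$. They converge in $\Omega$, but $u_k(0,t)\to\infty$ for every $t>1$. In particular, this equation has no maximal solution in $\RN$.

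\end{document}
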